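# Large gap probabilities of the real Ginibre ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $n$ eigenvalues, real and non-real together, of a real Ginibre matrix, and a centred disc of macroscopic size inside the support of the circular law. We prove that the probability that the disc is empty, and the probability that it contains the whole spectrum, both behave as
$$\exp\Big(c_1n^2+c_2n\log n+c_3n+c_4\sqrt n+c_5\log n+c_6+O(n^{-1/56})\Big).$$
The coefficients are explicit, apart from one absolute constant in $c_6$, which is common to both problems and is given as a limit of Fredholm determinants. Expansions of this precision were previously known in the complex and symplectic classes, where the probabilities factorise.

## 1. Introduction and main results

### 1.1. The real Ginibre ensemble

Let $\mathbf G$ be an $n\times n$ matrix of independent standard real Gaussians, with eigenvalues $z_1,\dots,z_n$. For large $n$ these fill the disc of radius $\sqrt n$ uniformly. About $\sqrt{2n/\pi}$ of them are real [EKS94], and the rest form conjugate pairs. In the joint density [Ed97], a pair $z,\bar z$ carries the weight $e^{-\operatorname{Re}z^2}\operatorname{erfc}(\sqrt2\,|\operatorname{Im}z|)$.

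This weight is not rotation invariant. The angular integrations that turn radial statistics of the complex and symplectic ensembles into products are therefore unavailable.

### 1.2. Main results: large gap probabilities

We study
$$\mathcal P_n^{\mathbb R}(R):=\mathbb P\big[\min_j|z_j|\ge R\big],\qquad \widetilde{\mathcal P}_n^{\mathbb R}(R):=\mathbb P\big[\max_j|z_j|\le R\big].$$
The first is the hole probability. The second is the distribution function of the spectral radius, that is, the probability that the linear system $\mathbf x_{t+1}=R^{-1}\mathbf G\mathbf x_t$ is stable.

The statements involve the Gaussian tail and the Mills ratio,
$$\Phi(x)=\tfrac12\operatorname{erfc}(x/\sqrt2),\qquad m(x)=\sqrt{2\pi}\,e^{x^2/2}\Phi(x)=\int_0^\infty e^{-xs-s^2/2}\,ds,$$
and the constants
$$\mathcal I_0=\int_0^\infty\log\big(y\,m(y)\big)\,dy\approx-1.824,\qquad \mathcal I_1=\mathcal I_0+\int_{-\infty}^0\log\Phi(x)\,dx\approx-2.301,$$
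$$\mathcal I_2=\int_{\mathbb R}\Big[\frac{(1+t^2)e^{-t^2}}{\sqrt\pi\operatorname{erfc}(t)}-\Big(t^3+\frac32t\Big)\mathbf 1_{t>0}\Big]dt\approx0.928.$$
Here $\mathcal I_1$ and $\mathcal I_2$ are the constants of [BP24]. Next, put $\tau(s)=\operatorname{sgn}(s)\,m(|s|)/\sqrt{2\pi}$, and let $\mathcal K_X$ be the antisymmetric Hilbert–Schmidt operator on $L^2(-\infty,X)$ with kernel
$$\mathcal K_X(x,x')=\frac{\tau((x'-x)/2)}{2\sqrt{m(x)m(x')}}.$$
We define
$$F(X)=\frac12\log\det(I+\mathcal K_X^*\mathcal K_X)+\frac14\log\Phi(X),\qquad \mathcal I_3=\lim_{X\to\infty}\Big(F(X)-\frac{\mathcal I_0}{2\pi}X\Big).\tag{1.1}$$
The existence of this limit is proved in Proposition 2.4.

**Theorem 1.1 (Hole probability).** *Let $r\in(0,1)$ be fixed. As $n\to\infty$,*
$$\log\mathcal P_n^{\mathbb R}(r\sqrt n)=A_1n^2+A_2n\log n+A_3n+A_4\sqrt n+A_5\log n+A_6+O(n^{-1/56}),$$
*where*
$$A_1=-\frac{r^4}8,\qquad A_2=-\frac{r^2}4,\qquad A_3=\frac{r^2}4\big(1-\log(2\pi r^2)\big),\qquad A_4=r\Big(\frac{\mathcal I_1}2+\frac{\mathcal I_0}{2\pi}\Big),$$
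$$A_5=\frac1{24},\qquad A_6=\frac{\log r}{12}+\frac12+\frac{\log2}4-\frac{\zeta'(-1)}2-\frac{\mathcal I_2}3+\mathcal I_3,$$
*and $\zeta$ is the Riemann zeta function.*

**Theorem 1.2 (Lower tail of the spectral radius).** *Let $r\in(0,1)$ be fixed. As $n\to\infty$,*
$$\log\widetilde{\mathcal P}_n^{\mathbb R}(r\sqrt n)=\widetilde A_1n^2+\widetilde A_2n\log n+\widetilde A_3n+\widetilde A_4\sqrt n+\widetilde A_5\log n+\widetilde A_6+O(n^{-1/56}),$$
*where*
$$\widetilde A_1=\frac{r^4}8-\frac{r^2}2+\frac38+\frac{\log r}2,\qquad \widetilde A_2=-\frac{1-r^2}4,$$
$$\widetilde A_3=\frac{1-r^2}4\Big(1-2\log\frac{\sqrt{2\pi}(1-r^2)}r\Big)-\frac{\log r}2,\qquad \widetilde A_4=\frac{r\,\mathcal I_1}2+\frac{1-r^2}r\,\frac{\mathcal I_0}{2\pi},$$
$$\widetilde A_5=0,\qquad \widetilde A_6=-\frac{\log r}{12}+\frac{r^2}{2(1-r^2)}+\frac{\mathcal I_2}3+\mathcal I_3.$$

Both theorems hold for even and odd $n$ with the same coefficients. We do not know a closed form for $\mathcal I_3$, and the exponent $1/56$ has not been optimised.

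### 1.3. Related works and further results

#### 1.3.1. Large gap probabilities in the complex and symplectic classes

The superscript $\mathbb C$ will refer to a matrix of independent standard complex Gaussians. Forrester [Fo92] obtained four terms of $\log\mathcal P_n^{\mathbb C}$, and three terms of $\log\widetilde{\mathcal P}_n^{\mathbb C}$ were found in [CMV16]. The symplectic hole probability was studied in [APS09].

Charlier reached the constant term. By [Ch24, Theorems 1.7 and 1.4] with $b=g=1$ and $\alpha=0$, for fixed $r\in(0,1)$,
$$\begin{aligned}\log\mathcal P_n^{\mathbb C}(r\sqrt n)={}&-\frac{r^4}4n^2-\frac{r^2}2n\log n+r^2\big(1-\log(r\sqrt{2\pi})\big)n+\mathcal I_1r\sqrt n+\frac{\log n}3\\&+\frac23\log r+\frac{\log(2\pi)}4+1-\frac23\mathcal I_2-\zeta'(-1)+O(n^{-1/12}),\end{aligned}\tag{1.2}$$
$$\begin{aligned}\log\widetilde{\mathcal P}_n^{\mathbb C}(r\sqrt n)={}&\Big(\frac{r^4}4-r^2+\frac34+\log r\Big)n^2-\frac{1-r^2}2n\log n\\&+(1-r^2)\Big(1-\log\frac{\sqrt{2\pi}(1-r^2)}r\Big)n+\mathcal I_1r\sqrt n-\frac{\log n}4\\&+\frac{\log r}3-\frac{\log(1-r^2)}2+\frac{r^2}{1-r^2}-\frac{\log(2\pi)}4+\frac23\mathcal I_2+O(n^{-1/12}).\end{aligned}\tag{1.3}$$
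(An integration by parts shows that the two integrals in Charlier's constant terms add up to $\mathcal I_2/3-1/2$.)

Byun and Park [BP24] proved such expansions for the complex and symplectic spherical ensembles, and general radial potentials were treated in [AFLS25]. These works write the probability as a product over modes, expand each factor uniformly, and divide the sum of logarithms according to the distance from the critical mode. We follow this scheme of [Ch24, BP24]. In our setting the factors are pivots in a Gaussian elimination, for which no closed formula is available.

#### 1.3.2. Rare events for the real Ginibre ensemble

The large deviation principle of Ben Arous and Zeitouni [BZ98] addresses the order $n^2$. A bound at the same speed for the lower tail of the spectral radius of more general matrices appears in [Ha26]. We know of no earlier determination of any term beyond the first in Theorem 1.1 or 1.2.

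The Gumbel fluctuations of the spectral radius are due to Rider and Sinclair [RS14], and its upper tail was studied in [XZ25, BLO26]. Gaps in the real spectrum alone were analysed in [Fo15, KPTTZ16, FTZ22]. The last two papers use random walks, and a random walk also underlies our Section 3.

The closest work is that of Byun and Lee [BL26]. For even $n$, they use a determinantal representation with incomplete gamma entries to find the leading order of every fixed cumulant of the number of eigenvalues in a centred disc. Lemma 2.1 below is a representation of the same kind. Cumulants of fixed order do not, however, determine probabilities of size $e^{-cn^2}$.

#### 1.3.3. A uniform comparison with the complex ensemble

We deduce Theorems 1.1 and 1.2 from the next result, which also covers mesoscopic holes and moderate deviations of the spectral radius. Throughout, $Y$ is a Poisson variable of mean $R^2$.

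**Theorem 1.3 (Comparison of the real and complex ensembles).** *Fix $r_0\in(0,1)$.*

*(i) As $R\to\infty$, uniformly for $R\le r_0\sqrt n$,*
$$\log\mathcal P_n^{\mathbb R}(R)=\frac12\log\mathcal P_n^{\mathbb C}(R)-\frac{R^2}4-\frac18\log\frac{\pi R^2}2+\frac{\mathcal I_0}{2\pi}R+\mathcal I_3+O(R^{-1/28}).$$

*(ii) As $L:=(n-R^2)/R\to\infty$, uniformly for $R\ge r_0\sqrt n$,*
$$\log\widetilde{\mathcal P}_n^{\mathbb R}(R)=\frac12\log\widetilde{\mathcal P}_n^{\mathbb C}(R)-\frac14\log\mathbb P[Y\ge n]-\frac18\log\frac{R^2}n+\frac{\mathcal I_0}{2\pi}L+\mathcal I_3+O(L^{-1/28}).$$

**Organisation of the paper.** Section 2 describes the strategy and reduces both probabilities to one determinant. That determinant is analysed in Section 3, and the theorems are proved in Section 4. Appendix A contains the Wiener–Hopf factorisation used in Section 3.

## 2. Outline of proofs

The argument has three steps.

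- An integration by parts expresses each probability through the determinant of a diagonal matrix plus a Toeplitz matrix (Lemma 2.1). The Toeplitz symbol has a jump, coming from the points where the circle meets the real axis.
- We write this determinant as a product of pivots and divide the sum of their logarithms in two. The part containing the critical mode is approximated by $F$ (Lemma 3.1).
- Each remaining pivot is compared with that of a Toeplitz operator whose diagonal is frozen (Lemma 3.4). The comparison rests on a positivity property of the inverse matrix (Lemma 3.3).

We treat both problems together, setting $\varepsilon=1$ in case (i) of Theorem 1.3 and $\varepsilon=0$ in case (ii). The hypotheses of that theorem are assumed from now on, with $R$, respectively $L$, large. Constants in $O$, $\lesssim$, $\asymp$, as well as $c,C>0$, depend only on $r_0$.

Let $\sigma=2\varepsilon-1$ and $\pi_\ell=\mathbb P[Y=\ell]$. Put $q_\ell=\mathbb P[Y\le\ell]$ if $\varepsilon=1$, and $q_\ell=\mathbb P[Y\ge\ell]$ if $\varepsilon=0$. Define
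$$\mu_\ell=\frac{q_\ell}{\pi_\ell},\qquad\nu_\ell=\mu_\ell-1,\qquad\delta_\ell=\nu_\ell+\varepsilon,\qquad x_\ell=\sigma\,\frac{R^2-\ell}R.$$
Then $x_\ell\lesssim R$ for $0\le\ell\le n$. By Kostlan's theorem [Ko92], the squared moduli in the complex ensemble are distributed as independent gamma variables with parameters $1,\dots,n$. Hence
$$\mathcal P_n^{\mathbb C}(R)=\prod_{\ell=0}^{n-1}q_\ell\quad(\varepsilon=1),\qquad\widetilde{\mathcal P}_n^{\mathbb C}(R)=\prod_{\ell=1}^nq_\ell\quad(\varepsilon=0).\tag{2.1}$$

For $z=e^{i\varphi}$, set
$$y=R|1-z|,\qquad b=y\,m(y)\in[0,1),\qquad t(z)=\varepsilon+\frac{z^\varepsilon b}{1-z}.$$
The Fourier coefficients of $t$ are $t_p=\varepsilon\mathbf 1_{p=0}+t^0_{p-\varepsilon}$, where
$$t_p^0=\frac R\pi\int_0^\pi\sin\big((2p+1)\theta\big)\,m(2R\sin\theta)\,d\theta=-t^0_{-1-p}.\tag{2.2}$$

The *modes* $\ell_0,\dots,\ell_J$ are the integers $\ell_j=2j\le n-2$ if $\varepsilon=1$, and $\ell_j=n-1-2j\ge0$ if $\varepsilon=0$. Their *heights* $x_{\ell_j}$ decrease in steps of $2/R$, and $x_{\ell_J}\le-cR$. Our main object is
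$$\mathsf A=\big(\nu_{\ell_j}\mathbf 1_{j=k}+t_{j-k}\big)_{j,k=0}^J.$$
We have $\operatorname{Re}t=b/2$ if $\varepsilon=0$, and $\operatorname{Re}t=1-b/2$ if $\varepsilon=1$. So the symmetric part of $\mathsf A$ is positive definite, and all principal minors are positive.

**Lemma 2.1 (The gap probabilities at finite $n$).**

*(i) Let $\varepsilon=1$. For even $n$, $\mathcal P_n^{\mathbb R}(R)=\det\mathsf A\prod_j\pi_{\ell_j}$. For odd $n$, this holds up to a factor $1+O(e^{-cn})$.*

*(ii) Let $\varepsilon=0$. Then $\widetilde{\mathcal P}_n^{\mathbb R}(R)=\Lambda\det\mathsf A\prod_j\pi_{\ell_j}$, where*
$$\Lambda=1+\sum_{p\ge1}c_pR^{2p}\sum_{k=0}^Jt_{-p-k}(\mathsf A^{-1})_{k0},\qquad c_p=\prod_{s=1}^p\frac1{n-1+2s}.$$

*Proof.* Let $\Omega$ be $\{|z|>R\}$ or $\{|z|<R\}$ respectively, and $\Omega_{\mathbb R}=\Omega\cap\mathbb R$. Write $\tilde f(z)=f(z)e^{-z^2/2}$ and $\chi(z)=\operatorname{sgn}(\operatorname{Im}z)\operatorname{erfc}(\sqrt2|\operatorname{Im}z|)$. Define
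$$\langle f,g\rangle=\iint_{\Omega_{\mathbb R}^2}\tilde f(s)\tilde g(s')\operatorname{sgn}(s'-s)\,ds\,ds'+2i\int_\Omega\tilde f(z)\tilde g(\bar z)\chi(z)\,d^2z,\qquad\beta(g)=\int_{\Omega_{\mathbb R}}\tilde g.$$
By Sinclair's formula [Si07], the probability that all eigenvalues lie in $\Omega$ is a constant depending only on $n$ times $\operatorname{Pf}(\langle z^j,z^k\rangle)_{j,k=0}^{n-1}$. For odd $n$, the matrix is first bordered antisymmetrically by the numbers $\beta(z^j)$.

Since $\Omega=-\Omega$, polynomials of equal parity are skew-orthogonal, and $\beta$ vanishes on odd polynomials. The Pfaffian is thus a determinant pairing odd with even polynomials, with $\beta$ as an additional row when $n$ is odd. A change of basis only affects the constant.

Following the skew-orthogonal polynomials of [FN07], let $Df=f'-zf$, so that $\widetilde{Df}=\tilde f'$. Take $f$ to be an even polynomial if $\varepsilon=1$, and entire if $\varepsilon=0$. The first integral in $\langle Df,g\rangle$ equals
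$$2\int_{\Omega_{\mathbb R}}\tilde f\tilde g-(1-\varepsilon)\big(\tilde f(R)+\tilde f(-R)\big)\beta(g).$$
In the second integral we apply Stokes' theorem in each half-plane. The jump of $\chi$ contributes $-2\int_{\Omega_{\mathbb R}}\tilde f\tilde g$, and off the real axis $\partial\chi=i\sqrt{2/\pi}\,e^{-2(\operatorname{Im}z)^2}$. Therefore
$$\langle Df,g\rangle=M(f,g)-(1-\varepsilon)\big(\tilde f(R)+\tilde f(-R)\big)\beta(g),\tag{2.3}$$
$$M(f,g):=2\sqrt{\frac2\pi}\int_\Omega f(z)g(\bar z)e^{-|z|^2}d^2z-\oint_{\partial\Omega}\tilde f(z)\tilde g(\bar z)\chi(z)\,d\bar z.$$
For $\ell\equiv\ell'\pmod2$, polar coordinates give
$$M(z^\ell,z^{\ell'})=2\sqrt{2\pi}\,e^{-R^2}R^{\ell+\ell'}\big(\delta_\ell\mathbf 1_{\ell=\ell'}-\sigma\,t^0_{(\ell'-\ell)/2}\big).\tag{2.4}$$
By (2.2), the last bracket equals $\mathsf A_{jk}$ when $(\ell,\ell')=(\ell_j,\ell_k)$.

(i) For even $n$, take the rows $Dz^{\ell_j}$ and the columns $z^{\ell_k}$. Letting $R\to0$ identifies the normalising constant as $\prod_j2\sqrt{2\pi}\,\ell_j!$, which gives the formula.

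For odd $n$ there is also the column $z^{n-1}$ and the row $\beta$. Normalising in the same way and taking a Schur complement, we obtain the extra factor
$$\beta_{J+1}-\sum_{j,k\le J}\beta_k(\mathsf A^{-1})_{kj}\,t_{j-J-1},\qquad\beta_k:=\frac{R^{n-1-2k}\beta(z^{2k})}{\int_{\mathbb R}s^{n-1}e^{-s^2/2}ds}.$$
The $\beta_k$ increase with $k$. They satisfy $\beta_k\le\prod_{s=k}^JR^2/(2s+1)$ and $\beta_{J+1}=1-O(e^{-cn})$. Fix $r_1\in(r_0,1)$. Then $\beta_k=O(e^{-cn})$ for $2k\le r_1^2n$, while $1/\mu_{2k}=O(e^{-cn})$ for $2k>r_1^2n$.

Since $\operatorname{Re}t\ge1/2$, the symmetric part of $\mathsf A$ dominates $\frac12\operatorname{diag}(\mu_{2k})$. Also $|t_p|\le1$ by Lemma 2.3(a) below. The double sum is therefore at most $2\sqrt n\,(\sum_k\beta_k^2/\mu_{2k})^{1/2}=O(e^{-cn})$ in modulus.

(ii) Let $f_0=z^{n-1}+\sum_{p\ge1}c_pz^{n-1+2p}$, and $f_j=z^{\ell_j}$ for $j\ge1$.

If $n$ is even, the $f_j$ are odd, so the last term of (2.3) vanishes. Moreover $Df_0=(n-1)z^{n-2}$, so the $Df_j$ form a basis of the even polynomials of degree less than $n$.

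If $n$ is odd, the row $\beta$ removes the last term of (2.3) from the other rows. Taking $f=e^{z^2/2}$ in (2.3) gives $2\beta=M(e^{z^2/2},\cdot)$. Furthermore, $f_0-(n-1)!!\,e^{z^2/2}$ lies in the span of $f_1,\dots,f_J$.

In both cases the probability is a constant multiple of $\det(M(f_j,z^{\ell_k}))$. Since $|f_0(z)|\le C_ne^{|z|^2/2}$, this determinant tends to $\prod_j2\sqrt{2\pi}\,\ell_j!$ as $R\to\infty$ with $n$ fixed. The claim now follows from (2.4) and Cramer's rule for row $0$. ∎

The next two lemmas describe the entries of $\mathsf A$.

**Lemma 2.2 (Uniform asymptotics of the diagonal).** *The sequence $\mu_\ell$ is log-convex in $\ell$ and decreasing in $x=x_\ell$. Moreover, for $0\le\ell\le n$:*

*(a) If $x\ge0$, then $\mu_\ell\asymp\delta_\ell\asymp R/(1+x)$. If $x\le0$, then $\nu_\ell\gtrsim Re^{|x|/2}$.*

*(b) If $x\ge1$, then $\delta_\ell=R/x+O(R/x^3)$ and $|\mu_{\ell+1}-\mu_\ell|\le x^{-2}$.*

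*(c) If $|x|\le2R^{1/7}$, then $\mu_\ell=R\,m(x)\big(1+O((1+|x|)^3/R)\big)$.*

*Proof.* Let $g(u)=u-\log(1+u)\ge0$. The incomplete gamma integral gives
$$\delta_\ell=R\int\Big(1+\frac{\sigma s}R\Big)^\ell e^{-\sigma Rs}\,ds=R\int e^{-xs-\ell g(\sigma s/R)}\,ds,$$
over $s>0$ if $\varepsilon=1$ and over $0<s<R$ if $\varepsilon=0$. The first form shows monotonicity and log-convexity. It also gives $|\delta_{\ell+1}-\delta_\ell|\le\int_0^\infty se^{-xs}ds$.

For $x\ge0$ we have $\ell\lesssim R^2$, so $0\le1-e^{-\ell g(\sigma s/R)}\lesssim s^2$. This proves (b).

The lower bounds in (a) follow by restricting to $s\le1/(1+x)$ and to $1\le s\le2$ respectively. The upper bound for $0\le x\le1$ follows from $g(u)\gtrsim\min(u^2,|u|)$.

In (c), the same inequality makes the range $s>R^{1/4}$ negligible. On the remaining range the exponent is $-xs-s^2/2+O((|x|s^2+s^3)/R)$. ∎

**Lemma 2.3 (The Toeplitz part).** *Let $K_p$ be the Fourier coefficients of $1-b$.*

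*(a) The $K_p$ are positive, even and non-increasing in $|p|$. They sum to $1$, and $K_0=O(1/R)$. Moreover $t_p=\mathbf 1_{p\ge0}-\sum_{q\le p}K_{q-\varepsilon}$.*

*(b) $t_p^0=\dfrac R{\sqrt{2\pi}\,(p+\frac12)}+O\Big(\dfrac{R^2}{(p+\frac12)^2}\Big)$.*

*(c) $t_p^0=\tau\big((p+\frac12)/R\big)+O\big((1+|p|)^{-2/3}\big)$.*

*Proof.* We have $1-b=-m'(y)=\int_0^\infty se^{-s^2/2}e^{-sR|1-z|}ds$. By subordination, this is a probability mixture of the functions $e^{-u|1-z|^2}$ with $u>0$. Their Fourier coefficients $e^{-2u}I_p(2u)$, where $I_p$ is the modified Bessel function, are positive and decrease in $|p|$. The bound on $K_0$ follows from $|m'(y)|\lesssim(1+y)^{-2}$. The formula for $t_p$ follows from $(1-z)t=1-z^\varepsilon(1-b)$.

For (b) and (c) we may assume $s=(p+\frac12)/R>0$. Integration by parts in (2.2) gives
$$\pi s\,t_p^0=m(0)+\int_0^{2R}\cos\Big(2Rs\arcsin\frac y{2R}\Big)m'(y)\,dy.$$
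The function $\cos\theta\,m'(2R\sin\theta)$ is bounded and monotone on $[0,\pi/2]$. A second integration by parts in $\theta$ therefore shows that the integral is $O(1/s)$, which is (b).

The integral representation of $m$ gives
$$\int_0^\infty\sin(sy)m(y)\,dy=\int_0^\infty\frac{s\,e^{-u^2/2}}{s^2+u^2}\,du=\pi\tau(s).$$
Hence $\pi s\,\tau(s)=m(0)+\int_0^\infty\cos(sy)m'(y)\,dy$. Subtracting,
$$s\,|t_p^0-\tau(s)|\lesssim\frac1R+\int_0^\infty\min\Big(1,\frac{sy^3}{R^2}\Big)\frac{dy}{y^2}\lesssim\frac1R+\Big(\frac s{R^2}\Big)^{1/3},$$
which is (c). ∎

Let $\mathsf A^{(j)}$ be the submatrix of $\mathsf A$ with indices at least $j$, and define the pivots $\mathfrak p_j=\det\mathsf A^{(j)}/\det\mathsf A^{(j+1)}$. Given a height $X$, we make the division
$$\log\det\mathsf A-\sum_j\log\mu_{\ell_j}=S_0+S_1,\qquad S_0=\sum_{x_{\ell_j}\le X}\log\frac{\mathfrak p_j}{\mu_{\ell_j}},\qquad S_1=\sum_{x_{\ell_j}>X}\log\frac{\mathfrak p_j}{\mu_{\ell_j}}.\tag{2.5}$$

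**Proposition 2.4 (Asymptotic behaviour of the determinant).** *The limit in (1.1) exists. With $L_0=x_{\ell_0}$,*
$$\log\det\mathsf A=\sum_j\log\mu_{\ell_j}+\frac{\mathcal I_0}{2\pi}L_0+\mathcal I_3+O(L_0^{-1/28}).$$

## 3. Asymptotics of the determinant

### 3.1. Analysis of $S_0$

**Lemma 3.1 (Asymptotic behaviour of $S_0$).** *If $X\in[1,2R^{1/7}]$ is the height of a mode, then $S_0=F(X)+O(X^3R^{-1/2})$.*

*Proof.* We have $S_0=\log\det(I+\mathsf E)$, where
$$\mathsf E_{jk}=\frac{t_{j-k}-\mathbf 1_{j=k}}{\sqrt{\mu_{\ell_j}\mu_{\ell_k}}}$$
and the indices run over modes of height at most $X$. Let $C_j=(x_{\ell_j}-2/R,\,x_{\ell_j}]$. We regard $\mathsf E$ as the operator on $L^2(-\infty,X)$ whose kernel is $R\,\mathsf E_{jk}/2$ on $C_j\times C_k$ and zero elsewhere.

Put $g=(R/\mu_{\ell_j})^{1/2}$ on $C_j$, $g=0$ off the cells, and $g_0=m^{-1/2}$. By Lemma 2.2, $g=g_0(1+O((1+|x|)^3/R))$ for $x\ge-R^{1/7}$, and both functions are $O(e^{-|x|/4})$ for $x\le0$. Also $g_0^2\lesssim1+x$ for $x\ge0$. It follows that
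$$\|g-g_0\|_2\lesssim X^4/R,\qquad\|g^2-g_0^2\|_1\lesssim X^5/R.$$

On $C_j\times C_k$, Lemma 2.3(c) gives
$$t_{j-k}-\mathbf 1_{j=k}=\tau\big((x'-x)/2\big)+O\big((1+|j-k|)^{-2/3}\big).$$
Since $\tau\in L^2$, we obtain $\|\mathcal K_X\|_{\rm HS}\lesssim X^{3/2}$ and
$$\|\mathsf E-\mathcal K_X\|_{\rm HS}\lesssim\Big(\sum_j\mu_{\ell_j}^{-2}\Big)^{1/2}+X^{1/2}\|g-g_0\|_2\lesssim X^{3/2}R^{-1/2}.$$

The right side is small and $\mathcal K_X$ is antisymmetric. So $\|(I+T)^{-1}\|\le2$ for $T$ on the segment from $\mathcal K_X$ to $\mathsf E$. Along this segment, the regularised determinant $\det_2$ satisfies $d\log\det_2(I+T)=-\operatorname{tr}[(I+T)^{-1}T\,dT]$. Hence
$$\log{\det}_2(I+\mathsf E)=\log{\det}_2(I+\mathcal K_X)+O(X^3R^{-1/2}).$$
The non-zero eigenvalues of $\mathcal K_X$ come in pairs $\pm i\lambda$, so $\det_2(I+\mathcal K_X)=\det(I+\mathcal K_X^*\mathcal K_X)^{1/2}$.

Finally, $t_0=\frac12+O(1/R)$ and $1/m=-(\log\Phi)'$. Thus
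$$\operatorname{tr}\mathsf E=\frac{t_0-1}2\int g^2=\frac14\log\Phi(X)+O(X^5/R).$$
The lemma follows from $\det(I+\mathsf E)=\det_2(I+\mathsf E)\,e^{\operatorname{tr}\mathsf E}$. ∎

### 3.2. Analysis of $S_1$

Fix a mode of height $x\ge x_*$, where $x_*$ is a large constant. In this subsection we discard the earlier modes and relabel, so that this mode has index $0$. We write $\mathsf A$ for the resulting matrix, $\mathfrak p=1/(\mathsf A^{-1})_{00}$ for the pivot, and $\mu_k,\nu_k$ for the values at the $k$-th mode. The values at index $0$ are denoted by $\mu,\nu,\delta$.

Put $N=Rx/2$, so that the $k$-th mode has height $x(1-k/N)$. Note that $J\ge N$ and $\mu\asymp R/x$.

Freezing the diagonal gives the symbol $a=\nu+t$. The following lemma is proved in Appendix A.

**Lemma 3.2 (The frozen operator).** *There are $\gamma>0$, $\alpha\asymp\sqrt R/x$, and a sequence $U_k\ge0$ with $U_0=1$, such that the following hold with $u_k=U_k-U_{k-1}$ and $U_{-1}=0$.*

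*(a) For $j\ge0$, we have $\sum_{k\ge0}a_{j-k}u_k=\gamma\mathbf 1_{j=0}$ and $\sum_{k\ge0}a_{j-k}U_k=0$.*

*(b) For $1\le k\le R$, we have $U_k\lesssim(\mu/k)^{1/4}$ and $|u_k|\lesssim k^{-1}(\mu/k)^{3/4}$.*

*(c) For $k\ge R$, with $e_k=(R/k)^{1/2}+x^{-1}(k/R)^{1/4}$,*
$$U_k=\alpha k^{-1/2}(1+O(e_k)),\qquad u_k=-\tfrac12\alpha k^{-3/2}(1+O(e_k)).$$

*(d) $\log\gamma=\log\mu+\dfrac{\mathcal I_0}{\pi R}+\dfrac1{2Rx}+O\Big(\dfrac1{Rx^2}\Big)$.*

Let $v_k=\mathfrak p\,(\mathsf A^{-1})_{0k}$, extended by zero for $k>J$. Put $H=\sum_kv_k$ and $w_k=\sum_{j\le k}(\mathsf A^{-1})_{j0}$.

**Lemma 3.3 (Positivity).** *All $v_k$ and $w_k$ are non-negative. Moreover,*
$$v_k\lesssim H/R\quad(1\le k\le R),\qquad v_k\lesssim(H/R)\,e^{-(k-N)/R}\quad(k\ge N).$$

*Proof.* Let $\nabla$ be the lower bidiagonal matrix with $(\nabla w)_k=w_k-w_{k-1}$, and let $\mathsf B=\mathsf A\nabla$. The last column of $\mathsf B$ is that of $\mathsf A$. For $k<J$, Lemma 2.3(a) gives
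$$\mathsf B_{jk}=\mu_k\mathbf 1_{j=k}-\nu_{k+1}\mathbf 1_{j=k+1}-K_{j-k-\varepsilon}.$$
All off-diagonal entries of $\mathsf B$ are non-positive, and its row sums are $\mathsf A_{j0}>0$. A Neumann series about the diagonal shows that $\mathsf B^{-1}\ge0$ entrywise. Since $\mathsf A^{-1}=\nabla\mathsf B^{-1}$, the vectors $v/\mathfrak p$ and $w$ are row $0$ and column $0$ of $\mathsf B^{-1}$. This proves positivity.

For $1\le k\le J$ we have $\nu_kv_k=-\sum_jv_jt_{j-k}\le H$. With Lemma 2.2(a), this gives the bound for $k\ge N$.

For $1\le k\le N/2$, the equation $(v\mathsf B)_k=0$ gives
$$\mu_kv_k\le\nu_{k+1}v_{k+1}+CH/R.\tag{3.1}$$
In this range $\mu_k\asymp\mu$, so $\nu_kv_k\le(1-c/\mu)(\nu_{k+1}v_{k+1}+CH/R)$. Iterating up to $N/2$ and using $N/\mu\asymp x^2$, we find for $1\le k\le R+1$ that
$$\nu_kv_k\lesssim\mu H/R+He^{-cx^2}\lesssim\mu H/R.$$
Inserting this in (3.1) completes the proof. ∎

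**Lemma 3.4 (Uniform asymptotics of the pivots).** *For $x\ge x_*$,*
$$\log\frac{\mathfrak p}\mu=\frac{\mathcal I_0}{\pi R}+O\Big(\frac1{Rx^{5/4}}\Big).$$

*Proof.* We show that
$$\frac\gamma{\mathfrak p}=1+\frac1{4N}+O\Big(\frac1{Rx^{5/4}}\Big).\tag{3.2}$$
The term $1/(4N)$ is the correction familiar from a Fisher–Hartwig jump [FH68] of parameter $1/2$. Since $4N=2Rx$, it cancels the third term in Lemma 3.2(d), and the lemma follows.

*Step 1: a positive measure.* For $k\ge0$, let
$$\omega_k=\mathfrak p\mathbf 1_{k=0}-\sum_jv_ja_{j-k}.$$
Then $\omega_k=(\nu_k-\nu)v_k\ge0$ for $k\le J$, and $\omega_k=-\sum_jv_jt_{j-k}\ge0$ for $k>J$. We claim that
$$\omega_k\lesssim\frac{kv_k}{x^2}\ \ (k\le N/2),\qquad\omega_k\lesssim\frac{Rv_k}{1+x(1-k/N)}\ \ (k\le N),\qquad\omega_k\asymp\frac{HR}k\ \ (k\ge4N).\tag{3.3}$$
The first two bounds come from Lemma 2.2. For the third, Lemma 2.3(b) gives $-t_{j-k}\asymp R/k$ when $j\le k/2$. By Lemma 3.3, $\nu v_k+\sum_{j>k/2}v_j\lesssim He^{-k/(4R)}$, which is negligible since $k/R\ge2x_*$.

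Lemma 3.2(a) yields the exact identities
$$\sum_k\omega_ku_k=\mathfrak p-\gamma,\qquad\sum_k\omega_kU_k=\mathfrak p.\tag{3.4}$$
All terms of the second sum are non-negative. Keeping only $4N\le k\le8N$ gives $\mathfrak p\gtrsim HR\alpha N^{-1/2}$, that is,
$$H\lesssim\mathfrak p\,x^{3/2}/R.\tag{3.5}$$

*Step 2: a test function.* Consider $\Xi(s)=s^{-3/2}\big(1-s/2-(1-s)^{1/2}\big)$ in the upper half-plane, with principal branches. It is holomorphic, $\frac12$-Hölder up to the boundary, and $O(|s|^{-1/2})$ at infinity. On the real line its real part is
$$\xi(s)=s^{-3/2}\big(1-s/2-(1-s)_+^{1/2}\big)\mathbf 1_{s>0},$$
and its imaginary part vanishes on $[0,1]$. Put $\xi_s(h)=\xi(s-h)-\xi(s+h)$. Since $\operatorname{Im}\Xi$ is the Hilbert transform of $\xi$,
$$\Big|\int_0^\infty\xi_s(h)\frac{dh}h\Big|=\pi|\operatorname{Im}\Xi(s)|\lesssim\operatorname{dist}(s,[0,1])^{1/2}.\tag{3.6}$$

For $j\ge0$ and $s=(j-\varepsilon+\frac12)/N$, the antisymmetry (2.2) gives
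$$\sum_{k\ge0}a_{j-k}\,\xi(k/N)=\delta\,\xi(j/N)+\sum_{p\ge0}t_p^0\,\xi_s\Big(\frac{p+\frac12}N\Big).$$
The first term is $O(R/x)$. In the sum we replace $t_p^0$ by its main term in Lemma 2.3(b). For $p\le R$ the difference is $O(R/(p+\frac12))$, and for $p>R$ we use that lemma. As $|\xi_s(h)|\lesssim\sqrt h$, the total error is $O(Rx^{-1/2})$.

What remains is $R/\sqrt{2\pi}$ times a Riemann sum of mesh $1/N$ for the integral in (3.6). Splitting at $h=N^{-2/3}$ and using that $\xi$ has bounded variation, we see that the discretisation error is $O(N^{-1/3})$. This is $O(x^{-2/3})$, because $N\gtrsim x^2$. Therefore
$$\Big|\sum_{k\ge0}a_{j-k}\,\xi(k/N)\Big|\lesssim Rx^{-1/2}\Big(1+\frac{(j-N)_+}R\Big)^{1/2}.$$
We sum this against $v_j$, using Lemma 3.3 and $\xi(0)=0$, and obtain
$$\alpha N^{-3/2}\Big|\sum_k\omega_k\,\xi(k/N)\Big|\lesssim\alpha N^{-3/2}Rx^{-1/2}H\asymp Hx^{-3}.\tag{3.7}$$

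*Step 3: conclusion.* Let
$$\rho_k=u_k+\frac{U_k}{4N}+\frac\alpha2N^{-3/2}\xi(k/N).$$
By (3.4) and (3.7),
$$\mathfrak p-\gamma+\frac{\mathfrak p}{4N}=\sum_{k\ge1}\omega_k\rho_k+O(Hx^{-3}).\tag{3.8}$$
For $k\ge R$, Lemma 3.2(c) gives
$$\rho_k=-\frac\alpha2k^{-3/2}(1-k/N)_+^{1/2}+O\big(\alpha k^{-3/2}(1+k/N)\,e_k\big).\tag{3.9}$$
We estimate the sum in (3.8) on three ranges, using (3.3).

- For $k\le R$, Lemmas 3.2(b) and 3.3 give $|\rho_k|\lesssim k^{-1}(\mu/k)^{3/4}$ and $\omega_k\lesssim kH/(Rx^2)$. The contribution is $O(Hx^{-11/4})$.
- For $R<k\le N/2$, we have $\omega_k|\rho_k|\lesssim\alpha k^{-1/2}x^{-2}v_k\lesssim x^{-3}v_k$. The contribution is $O(Hx^{-3})$.
- For $k>N/2$, the main term of (3.9) contributes $O(\alpha N^{-3/2}Rx^{-1/2}H)=O(Hx^{-3})$. The error term of (3.9) is $O(\alpha k^{-1/2}N^{-1}x^{-1/2}(k/N)^{1/4})$. For $k\le4N$ this is $O(U_kN^{-1}x^{-1/2})$, which contributes $O(\mathfrak pN^{-1}x^{-1/2})$ by (3.4). For $k>4N$ it contributes $O(Hx^{-3})$.

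The right side of (3.8) is thus $O(Hx^{-11/4}+\mathfrak pR^{-1}x^{-3/2})$. Now (3.5) gives (3.2). ∎

### 3.3. Proof of Proposition 2.4

Let $x_*\le X<X'$ be heights of modes. There are $R(X'-X)/2$ modes with height in $(X,X']$, so Lemma 3.4 gives
$$\sum_{X<x_{\ell_j}\le X'}\log\frac{\mathfrak p_j}{\mu_{\ell_j}}=\frac{\mathcal I_0}{2\pi}(X'-X)+O(X^{-1/4}).\tag{3.10}$$

Take $\varepsilon=1$ and let $R\to\infty$, with the two heights converging to prescribed real numbers. By Lemma 3.1 and the continuity of $F$,
$$F(X')-F(X)=\frac{\mathcal I_0}{2\pi}(X'-X)+O(X^{-1/4})\qquad\text{for all real }X'>X>x_*.$$
Hence the limit in (1.1) exists, and $F(X)=\mathcal I_0X/(2\pi)+\mathcal I_3+O(X^{-1/4})$.

In (2.5), let $X$ be the largest height not exceeding $\min(L_0,R^{1/7})$. Since $R\gtrsim L_0$, we have $X\gtrsim L_0^{1/7}$. Lemma 3.1 and (3.10) give
$$S_0+S_1=\frac{\mathcal I_0}{2\pi}L_0+\mathcal I_3+O(X^{-1/4}+R^{-1/14}),$$
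which proves the proposition. ∎

## 4. Gap probabilities of the real ensemble

### 4.1. Analysis of $\Lambda$ and of the diagonal product

**Lemma 4.1.** *For $\varepsilon=0$, we have $\Lambda=1+O(1/L)$.*

*Proof.* We use the notation of Subsection 3.2 for the mode $\ell_0$. Summation by parts and Lemma 2.3(a) give, for $p\ge0$,
$$\sum_{k=0}^Jt_{-p-k}(\mathsf A^{-1})_{k0}=w_0\mathbf 1_{p=0}-Z_p,\qquad Z_p:=\sum_{k\ge0}K_{p+k}\,w_{\min(k,J)}.$$
As $w\ge0$ and $K_p$ is non-increasing for $p\ge0$, we have $0\le Z_p\le Z_0$.

The identity $(\mathsf A\mathsf A^{-1})_{00}=1$ reads $\mu w_0-Z_0=1$, where $w_0=1/\mathfrak p$. Hence $Z_0=\mu/\mathfrak p-1=O(1/R)$ by Lemma 3.4. It remains to note that $\sum_{p\ge1}c_pR^{2p}\le R^2/(n-R^2)=R/L$. ∎

**Lemma 4.2.** *Assume that $n$ is even if $\varepsilon=1$. Up to an error $O(1/R)$,*
$$\sum_j\log q_{\ell_j}=\begin{cases}\frac12\log\mathcal P_n^{\mathbb C}(R)-\frac14R^2-\frac18\log(\pi R^2/2),&\varepsilon=1,\\[3pt]\frac12\log\widetilde{\mathcal P}_n^{\mathbb C}(R)-\frac14\log q_n-\frac18\log(R^2/n),&\varepsilon=0.\end{cases}$$

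*Proof.* Let $\Delta_\ell=\log(q_{\ell+1}/q_\ell)$. By (2.1), the logarithm of the complex probability equals $2\sum_j\log q_{\ell_j}+\sum_j\Delta_{\ell_j}$. Moreover,
$$\sum_j\Delta_{\ell_j}=\frac12\log\frac{q_n}{q_0}+\frac T2,\qquad T:=\sum_{\ell=0}^{n-1}(-1)^{\ell-\ell_0}\Delta_\ell.$$

We have $\Delta_\ell=-\log(1-1/\mu_{\ell+1})$ if $\varepsilon=1$, and $\Delta_\ell=\log(1-1/\mu_\ell)$ if $\varepsilon=0$. By Lemma 2.2, $\Delta_\ell$ is therefore monotone and $O(1/R)$ on $\{x_\ell\le1\}$. We also have
$$\Delta_\ell=\log\frac{R^2}{\ell+1}+\log\frac{\mu_{\ell+1}}{\mu_\ell}.$$
The last term is monotone by log-convexity. It is $O(1/R)$ on $\{x_\ell\ge0\}$, by this identity for $x_\ell\le1$ and by Lemma 2.2 for $x_\ell\ge1$. An alternating sum of a monotone sequence of size $O(1/R)$ is $O(1/R)$, so
$$T=\sum_{0\le\ell<n,\ x_\ell\ge0}(-1)^{\ell-\ell_0}\log\frac{R^2}{\ell+1}+O(1/R).$$

If $\varepsilon=1$, Wallis' formula gives $T=\frac12\log(\pi R^2/2)+O(1/R)$. Here $q_0=e^{-R^2}$ and $q_n=1-O(e^{-cn})$.

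If $\varepsilon=0$, the increments of $\log(R^2/(\ell+1))$ are monotone and $O(R^{-2})$, and the first term is $O(R^{-2})$. The sum is then half of its last term up to $O(R^{-2})$, so $T=\frac12\log(R^2/n)+O(1/R)$. Here $q_0=1$. ∎

### 4.2. Proofs of Theorems 1.1–1.3

*Proof of Theorem 1.3.* Since $\pi_\ell\mu_\ell=q_\ell$, Lemma 2.1, Proposition 2.4 and Lemma 4.1 show that the logarithm of the real probability is
$$\sum_j\log q_{\ell_j}+\frac{\mathcal I_0}{2\pi}L_0+\mathcal I_3+O(L_0^{-1/28}).$$
We have $L_0=R$ in case (i) and $L_0=L-1/R$ in case (ii). Lemma 4.2 then gives the result. For odd $n$ in case (i), the modes are those of $n-1$, and $\mathcal P_n^{\mathbb C}/\mathcal P_{n-1}^{\mathbb C}=q_{n-1}=1-O(e^{-cn})$. ∎

*Proof of Theorems 1.1 and 1.2.* Put $R=r\sqrt n$. Substituting (1.2) into Theorem 1.3(i) gives Theorem 1.1.

In Theorem 1.3(ii), we have $L=\sqrt n\,(1-r^2)/r$. Stirling's formula and Lemma 2.2(b) give
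$$\log\mathbb P[Y\ge n]=(1-r^2+2\log r)\,n-\tfrac12\log(2\pi n)-\log(1-r^2)+O(1/n).$$
Combined with (1.3), this gives Theorem 1.2. ∎

## Appendix A. Wiener–Hopf factorisation of the frozen symbol

We prove Lemma 3.2. Write $z=e^{i\varphi}$ with $|\varphi|\le\pi$. A function $g$, smooth on the circle away from $z=1$, has *weight* $\mathfrak w$ if $|g^{(l)}(\varphi)|\lesssim\mathfrak w(|\varphi|)\,|\varphi|^{-l}$ for $0\le l\le3$.

Suppose that $\mathfrak w$ is a sum of at most two positive multiples of powers $|\varphi|^s$ with $-\frac34\le s\le\frac32$. Then the Fourier coefficients of $g$ satisfy
$$|g_k|\lesssim\mathfrak w(1/k)/k\qquad(k\ge1).\tag{A.1}$$
To see this, cut off smoothly at $|\varphi|\asymp1/k$ and integrate the outer part by parts three times.

*Step 1: the factorisation.* Since $\delta+z^\varepsilon/(1-z)=(\mu-\nu z)/(1-z)$, we have
$$a=\frac{\mu-\nu z}{1-z}\,b\,(1+\Theta),\qquad\Theta=\frac\delta R\,\frac{1-z}{|1-z|}\,\frac{1/m(y)-y}{\mu-\nu z}.$$
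Here $|\mu-\nu z|\asymp1+\mu|\varphi|$, and the $l$-th derivative of $1/m(y)-y$ is $O((1+y)^{-1-l})$. In particular $\Theta=O(1/x)$. At $\varphi=0\pm$ we have $\Theta=\mp i\eta$, where $\eta=\delta/(R\,m(0))$. Set
$$\lambda=1-\frac1R,\qquad W=\frac{1-z}{1-\lambda z},\qquad\kappa=\frac{\arctan\eta}\pi=O(1/x).$$
We take $x_*$ so large that $0<\kappa\le1/8$. Define
$$f=\log\frac b{|W|}+\log(1+\Theta)-2i\kappa\arg W,$$
so that
$$a=\frac{\mu-\nu z}{1-z}\,W^{\frac12+\kappa}\,\overline W^{\frac12-\kappa}e^f.\tag{A.2}$$

Since $\arg W=\mp\pi/2$ at $\varphi=0\pm$, the choice of $\kappa$ makes $f$ continuous. We have $b/|W|=m(y)\sqrt{1+\lambda y^2}$ and $W=1-z/(R(1-\lambda z))$. Direct differentiation then gives
$$|f^{(l)}(\varphi)|\le C_lR^l(1+R|\varphi|)^{-1-l}\qquad(\varphi\ne0,\ l\ge0).\tag{A.3}$$

The Fourier coefficients of $f$ are real. Split $f=f_-+f_0+f_+$ into negative, zero and positive frequencies. By (A.3) and continuity, $f$ is a sum of smooth bumps: one of width $1/R$ carrying the value at $\varphi=0$, and one for each dyadic scale $h$. A bump of scale $h$ is supported in $|\varphi|\lesssim h$, and its $l$-th derivative is $O(\min(Rh,(Rh)^{-1})\,h^{-l})$.

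The positive-frequency part of such a bump has $l$-th derivative
$$O\big(\min(Rh,(Rh)^{-1})\,h\,(h+|\varphi|)^{-1-l}\big).$$
This follows from the Fourier series for $|\varphi|\lesssim h$, and from the Cauchy integral elsewhere. Summing over $h$, we find that $f_+$ is continuous and $O(1)$, and that $f_+-f_+|_{z=1}$ has weight $\min(1,(R|\varphi|)^{1/2})$. Likewise $f_-=O(1)$.

We now define $\gamma=\mu e^{f_0}$ and
$$U(z)=\sum_{k\ge0}U_kz^k=\frac\mu{\mu-\nu z}\,W^{-\frac12-\kappa}e^{-f_+},\qquad u(z)=(1-z)U(z).$$

*Step 2: proof of (b) and (c).* The function $U$ has weight $\mu(1+\mu|\varphi|)^{-1}\max(1,(R|\varphi|)^{-3/4})$. As $\mu\lesssim R$, it also has weight $\mu(\mu|\varphi|)^{-3/4}$. Similarly, $u$ has weight $(\mu|\varphi|)^{3/4}+(\mu/R)(R|\varphi|)^{1/4}$. Thus (b) follows from (A.1).

Write $U=(1-z)^{-\frac12-\kappa}V(z)$. Then $V(1)\asymp\mu R^{-\frac12-\kappa}$, and $V/V(1)-1$ has weight $(R|\varphi|)^{1/2}+(R|\varphi|)^{3/4}$. Put $\alpha=V(1)R^\kappa/\Gamma(\frac12+\kappa)$. For $k\ge R$, the binomial series and (A.1) give
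$$U_k=\alpha k^{-\frac12}\Big(\frac kR\Big)^\kappa\big(1+O(\sqrt{R/k})\big),\qquad u_k=\big(\kappa-\tfrac12\big)\alpha k^{-\frac32}\Big(\frac kR\Big)^\kappa\big(1+O(\sqrt{R/k})\big).$$
Since $(k/R)^\kappa-1\lesssim x^{-1}(k/R)^{1/4}$, this proves (c).

*Step 3: proof of (a) and of $U_k\ge0$.* By (A.2), $au=\gamma\,\overline W^{\frac12-\kappa}e^{f_-}$. This is the conjugate of a bounded analytic function with constant term $\gamma$. Consequently $aU=-\bar z\,au/(1-\bar z)$ is the conjugate of an $H^1$ function vanishing at $0$. The convolutions in (a) converge absolutely by (c) and Lemma 2.3(b). By Abel summation they are the Fourier coefficients of $au$ and $aU$, which proves (a).

For positivity we use Spitzer's argument [Sp56]. We have $(1-z)a=\mu(1-P)$, where
$$P=\frac{\nu z+z^\varepsilon(1-b)}\mu.$$
The function $P$ has non-negative Fourier coefficients, and $|P|\le1-b/\mu$. So $-\log(1-P)=\sum_{l\ge1}P^l/l$ converges in $L^1$ and has non-negative coefficients. By (A.2), its positive-frequency part is $\log U$. Exponentiating gives $U_k\ge0$.

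*Step 4: proof of (d).* Let $[\,\cdot\,]$ denote the mean over the circle. By (A.2), $\log\gamma=[\log|a|]$. A direct computation gives
$$\frac{|a|^2|1-z|^2}{b^2}=1+\frac{\delta^2}{R^2m(y)^2}-\frac{\sigma\delta y}{R^2m(y)}.$$
We have $1/m^2=y^2+2+O((1+y)^{-2})$ and $y/m=y^2+1+O((1+y)^{-2})$. Also $\delta(\delta-\sigma)=\mu\nu$ and $2\delta-\sigma=\mu+\nu$. The right side is therefore
$$|\mu-\nu z|^2+\frac{\delta(\mu+\nu)}{R^2}+O\Big(\frac1{x^2(1+y)^2}\Big).$$
We expand its logarithm, using $|\mu-\nu z|\ge1$ and
$$[\log|\mu-\nu z|]=\log\mu,\qquad[\,|\mu-\nu z|^{-2}]=\frac1{\mu+\nu},\qquad[(1+y)^{-2}]\lesssim\frac1R.$$
Since $[\log|1-z|]=0$, this yields
$$\log\gamma=\log\mu+[\log b]+\frac\delta{2R^2}+O\Big(\frac1{Rx^2}\Big).\tag{A.4}$$

It remains to compute $[\log b]$. Put $e(y)=(1-y^2/4R^2)^{-1/2}-1$ and $g(y)=\log(y\,m(y))+y^{-2}$. Then $g(y)=O(y^{-4})$ at infinity, and $y^2g(y)$ is integrable. Since
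$$\int_0^{2R}\frac{e(y)}{y^2}\,dy=\frac1{2R}=\int_{2R}^\infty\frac{dy}{y^2},$$
we obtain
$$\pi R\,[\log b]=\int_0^{2R}(1+e(y))\log(y\,m(y))\,dy=\mathcal I_0+\int_0^{2R}e\,g-\int_{2R}^\infty g=\mathcal I_0+O(R^{-2}).$$
Inserting this and Lemma 2.2(b) in (A.4), and recalling that $x\lesssim R$, proves (d). ∎
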